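\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{conj}[equation]{Conjecture}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Eigenform Product Identities]{Eigenform Product Identities of Arbitrary Weight and Level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to finitely many exceptions, all pairs of Hilbert Hecke eigenforms whose product is an eigenform. The totally real field, the level and the weights all vary, and weight one is allowed. In weight one finiteness fails: there are exactly four infinite families, attached to the CM fields $\Q(\sqrt{-3})$, $\Q(\sqrt{-7})$, $\Q(\zeta_7)$ and $\Q(\zeta_9)$.
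\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Consider the Eisenstein series
\[E(z)=\frac16\sum_{x,y\in\Z}q^{x^2+xy+y^2},\qquad G(z)=\frac1{12}+\sum_{m\geq1}\Big(\sum_{d\mid m,\ 3\nmid d}d\Big)q^m\]
of level $3$ and weights one and two. The classical identity $3E^2=G$ gives
\[3\big(E(z)+E(pz)\big)\big(E(z)-E(pz)\big)=G(z)-G(pz).\]
For a prime $p\equiv2\pmod3$, both factors and their product are Hecke eigenforms of level $3p$. So the equation
\begin{equation}\label{iden}
f\cdot h=t\,g,\qquad t\in\mathbb C^\times,
\end{equation}
has infinitely many solutions in normalized eigenforms.

Higher weights behave differently. Duke \cite{Du} and Ghate \cite{Gh} showed that \eqref{iden} has $16$ solutions on $\mathrm{SL}_2(\Z)$, and Johnson \cite{Jo} that it has $61$ on all $\Gamma_1(N)$ together, if the weights are at least two. Joshi and Zhang \cite{JZ} proved finiteness over all real quadratic fields, for full level and parallel weights at least two. They conjectured finiteness for all levels over the fields of any fixed degree, again in weights at least two. You and Zhang \cite{YZ} proved the full-level case of that conjecture. After work of Hao, Qin and Zhou \cite{HQZ} and Li \cite{Li}, Chen, Gan, Qin and Zhou \cite{CGQZ} listed the full-level identities of parallel weight in all degrees, apart from products of a weight one Eisenstein series with a cusp form. They found an identity of this last kind over $\Q(\sqrt3)$ and left the case open.

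The example above has three companions. Let $K$ be one of
\begin{equation}\label{four}
\Q(\sqrt{-3}),\quad\Q(\sqrt{-7}),\quad\Q(\zeta_7),\quad\Q(\zeta_9).
\end{equation}
Let $F$ be its maximal real subfield, $w_K$ its number of roots of unity, and $\fp_K$ the prime of $F$ that ramifies in $K$. Let $E_K$ be the weight one Eisenstein series over $F$ with constant term $1/w_K$ whose $\fm$-th coefficient counts the ideals of $K$ of relative norm $\fm$. Let $G_K$ be the weight two Eisenstein series with constant term $1/(2w_K)$ and coefficients $\sum_{\fr\mid\fm,\,\fp_K\nmid\fr}N\fr$. Write $\varphi|\fq$ for the analogue of $\varphi(pz)$. For every prime $\fq$ of $F$ that is inert in $K$,
\begin{equation}\label{family}
(E_K+E_K|\fq)\cdot(E_K-E_K|\fq)=\frac2{w_K}\,(G_K-G_K|\fq)
\end{equation}
is an identity of eigenforms of level $\fp_K\fq$ (Theorem \ref{squares}). Our main result is that these are almost all the identities there are.

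\begin{Thm}\label{main}
Let $F$ range over all totally real fields, $\fn$ over all nonzero integral ideals of $F$, and $f,g,h$ over all normalized Hecke eigenforms of level $\fn$, of any weights and characters. Apart from the four families \eqref{family}, the equation \eqref{iden} has only finitely many solutions.
\end{Thm}

Here a weight is a vector of positive integers of the same parity, so non-parallel weights, weight one and partial weight one are included. As in \cite{Jo}, an eigenform is an eigenvector of all Hecke operators, including those at the level. An identity is counted once, whatever the order of the factors and the level in which it is viewed.

It follows that exactly three totally real fields carry infinitely many identities, and that $g$ is cuspidal in only finitely many identities altogether. In particular the open case of \cite{CGQZ} is finite. The theorem also contains the conjecture of \cite{JZ}. We do not list the exceptions, and the proof does not bound them effectively, since it uses Siegel's theorem.

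We start, as in \cite{Jo,JZ}, from relations among small Fourier coefficients and from the integrality of the reciprocal of a constant term. Indecomposable exponents are used as in \cite{CGQZ}. For an Eisenstein factor of weight at least two, this integrality already bounds the field. In weight one the constant term is essentially a relative class number, and possible Siegel zeros obstruct a lower bound uniform in the degree (see \cite{St}). We bound the degree instead by counting algebraic numbers with all conjugates in $(0,1)$, and by expanding \eqref{iden} at other cusps.

Sections 2 and 3 collect the background. In Section 4 we divide Theorem \ref{main} into Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}, which are proved in Sections 5, 7 and 8. The fields \eqref{four} are singled out in Section 6, and Section 9 states a conjecture for more factors.

\section{Preliminaries}
Let $F$ be totally real of degree $n\geq1$, with ring of integers $\cO$ and discriminant $D$. Throughout,
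\[Q=2^n,\qquad\vartheta=7/64.\]
For $x\gg0$ with conjugates $x_i$, and $k\in\mathbb R^n$, put $x^k=\prod x_i^{k_i}$. In such an exponent a real number stands for a parallel vector. Hecke characters are primitive and of finite order, with $\chi(\fp)=0$ at ramified primes. Euler's function is $\phi$.

For an algebraic number $\alpha$, let $\|\alpha\|$ be the geometric mean of the absolute values of its conjugates. This is multiplicative, and is at least $1$ on nonzero algebraic integers. For an integral ideal $\fm$ put
\[X(\fm)=\{x\in\fm^{-1}\colon 0\ll x\ll1\}.\]

\begin{Lem}\label{count}
\begin{enumerate}
\item If $x\in X(\fm)$, then $N(1-x)\leq(1-N\fm^{-1/n})^n$.
\item If $x\in X(\fm)$ and $x\neq\frac12$, then $N\fm\geq5^{n/2}$, with equality only if $\sqrt5\in F$. So $X((2))=\{\frac12\}$, and $X(\fm)$ is empty for every other $\fm$ with $N\fm\leq Q$.
\item For each $\epsilon>0$ we have $\#X(\fm)=O_\epsilon\big(1+(\frac14+\epsilon)^nN\fm\big)$, uniformly in $F$.
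\end{enumerate}
\end{Lem}
\begin{proof}
Part (1) follows from $N(x)^{1/n}+N(1-x)^{1/n}\leq1$ and $N(x)\geq N\fm^{-1}$.

For (2), $x^2(1-x)^2(2x-1)$ is a nonzero element of $\fm^{-5}$. This polynomial, familiar from the integer Chebyshev problem, has absolute value at most $5^{-5/2}$ on $[0,1]$, with equality only if $x(1-x)=\frac15$. Now take norms.

For (3) we adapt Fekete's argument \cite{Fe}. The transfinite diameter of $[0,1]$ is $\frac14$. So there is $M=M(\epsilon)$ such that the geometric mean of the mutual distances of any $M$ points of $[0,1]$ is less than $\frac14+\epsilon$. Cut $[0,1]$ into $T=\lceil(\frac14+\epsilon)^nN\fm\rceil$ equal intervals. If $M$ elements of $X(\fm)$ had their first conjugates in one interval, two of them would satisfy $|N(x-x')|<(\frac14+\epsilon)^n/T\leq N\fm^{-1}$, which is impossible. Hence $\#X(\fm)<MT$.
\end{proof}

Let $k\geq1$ be an integer, and let $\chi$ have conductor $\ff$ and sign $(-1)^k$ at each real place. Put
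\[A_k(\chi,\fn)=2^{-n}L(1-k,\chi)\prod_{\fp\mid\fn}\big(1-\chi(\fp)N\fp^{k-1}\big).\]
By the Siegel--Klingen theorem this number is algebraic, with conjugates $A_k(\chi^\sigma,\fn)$. The functional equation reads
\begin{equation}\label{fe}
|A_k(\chi,\cO)|=\big(\Gamma(k)(2\pi)^{-k}\big)^n(DN\ff)^{k-\frac12}|L(k,\overline\chi)|.
\end{equation}
For $k\geq2$ we have $|L(k,\overline\chi)|\geq(\zeta(4)/\zeta(2))^n$, and hence
\begin{equation}\label{lower}
|A_k(\chi,\fn)|\geq\Big(\frac{\Gamma(k)}{60(2\pi)^{k-2}}\Big)^n(DN\ff)^{k-\frac12}\prod_{\fp\mid\fn,\ \fp\nmid\ff}(N\fp-1).
\end{equation}

\begin{Lem}\label{Lval}
\begin{enumerate}
\item For each $c>0$, only finitely many $(F,k,\chi,\operatorname{rad}\fn)$ with $k\geq2$ satisfy $\|A_k(\chi,\fn)\|\leq c\,5^n16^{n(k-2)}$.
\item For fixed $n$ and $k\geq1$, we have $|A_k(\chi,\cO)|=(DN\ff)^{k-\frac12+o(1)}$. If $A_k(\chi,\fn)\neq0$, then $\|A_k(\chi,\fn)\|\geq\|A_k(\chi,\cO)\|$.
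\end{enumerate}
\end{Lem}
\begin{proof}
Odlyzko's unconditional bound \cite{Od} gives $D\geq55^n$ for large $n$. The right side of \eqref{lower} is then at least $6^n17^{n(k-2)}$, so $n$ is bounded in (1). For bounded $n$, \eqref{lower} bounds the other data. In (2), use \eqref{fe} and, for $k=1$, Siegel's theorem $|L(1,\chi)|=(DN\ff)^{o(1)}$ for fields of fixed degree (see \cite{Fo}). The last assertion holds because the Euler factors are algebraic integers.
\end{proof}

\section{Hilbert Modular Forms}
We use \cite{Sh} for the global theory and \cite{Ca,JL,Sc} for the local theory. Put
\[d(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad\tau(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\]
and let $P$ be the upper triangular group. At each prime $\fp$, with uniformizer $\varpi$ and valuation $v$, we conjugate by a diagonal matrix so that the additive character has conductor $\cO_\fp$. This is the usual shift by the different. The group $K_0(\fn)$ consists of the integral invertible matrices with lower left entry in $\fn$. In $K_1(\fn)$ the lower right entry is also $1$ modulo $\fn$.

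A form of weight $k$ and level $\fn$ is a function $\varphi(z,\gamma)$ on $\mathbb H^n\times\GL_2(\mathbb A_f)$. It is holomorphic in $z$ and at the cusps, has weight $k$ under $\GL_2^+(F)$, is right invariant under $K_1(\fn)$, and has a central character $\omega_\varphi$ of finite order. Its expansion is
\[\varphi(z,\gamma)=C_\varphi(\gamma)+\sum_{\nu\gg0}\nu^{k/2}W_\varphi(d(\nu)\gamma)q^\nu.\]
For a normalized eigenform, $W_\varphi=\prod W_{\varphi,\fp}$ with $W_{\varphi,\fp}(1)=1$. If $y$ generates $\fm$, then $W_\varphi(d(y))=\lambda_\varphi(\fm)N\fm^{-1/2}$, where $\lambda_\varphi$ is multiplicative and supported on integral ideals. With $k_0=\max k_i$, put
\[c(\fm,\varphi)=N\fm^{(k_0-1)/2}\lambda_\varphi(\fm),\qquad\varphi_\nu=\nu^{(k-1)/2}\lambda_\varphi(\nu\cO).\]
Thus $\varphi_\nu$ is the coefficient of $q^\nu$ in $\varphi(z,1)$. We write $\varphi\otimes\xi=\xi(\det\gamma)\varphi$ and $(\varphi|\fp)(z,\gamma)=N\fp^{-k_0/2}\varphi(z,\gamma d(\varpi^{-1}))$.

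We have $\sum_j\lambda_\varphi(\fp^j)Y^j=\prod_\alpha(1-\alpha Y)^{-1}$ with nonzero numbers $\alpha$, the \emph{parameters} of $\varphi$ at $\fp$. There is at most one if $\fp\mid\fn$. If $\fp\nmid\fn$ there are two, with product $\omega_\varphi(\fp)$, so that
\begin{equation}\label{hecke}
\lambda_\varphi(\fp^j)^2-\lambda_\varphi(\fp^{j-1})\lambda_\varphi(\fp^{j+1})=\omega_\varphi(\fp)^j\qquad(j\geq1).
\end{equation}
Every eigenform arises from a cuspidal or Eisenstein newform by \emph{deleting} parameters, that is, by operations $\varphi\mapsto\varphi-\alpha N\fp^{(k_0-1)/2}\varphi|\fp$. Over $\Q$ the newform may be the nearly holomorphic $E_2$. Let $\pi_\fp$ be the local representation of the newform.

Call $\varphi$ \emph{unitary} if it is cuspidal or of parallel weight one. Then, by \cite{BB}, either every parameter at $\fp$ satisfies
\begin{equation}\label{ram}
N\fp^{-\vartheta}\leq|\alpha|\leq N\fp^{\vartheta},
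\end{equation}
or $\pi_\fp$ is special of conductor $\fp$ and $|\alpha|=N\fp^{-1/2}$.

The group $\operatorname{Aut}(\mathbb C)$ acts on forms through the coefficients $c(\fm,\varphi)$, permuting the entries of the weight \cite[\S\S1--2]{Sh}. It preserves eigenforms and commutes with multiplication by a form of parallel weight.

\begin{Lem}\label{integral}
For a normalized eigenform, $c(\fm,\varphi)$ and $\varphi_\nu$ are algebraic integers. More generally, if $0\ll\nu\in\fm^{-1}$, then $\nu^{(k-1)/2}\lambda_\varphi(\nu\fm)$ is integral away from $N\fm$.
\end{Lem}
\begin{proof}
Let $h^+$ be the narrow class number and let $\nu_\fp\gg0$ generate $\fp^{h^+}$. Put $r(\fp)=(\nu_\fp^{(k-1)/2})^{1/h^+}$, an algebraic integer dividing $N\fp^{(k_0-1)/2}$, and extend $r$ multiplicatively. The $\varphi_\nu$ have bounded denominators, by the $q$-expansion principle \cite{Ra}. Taking $\nu=\nu_\fp^j$ with $j\to\infty$ shows that $r(\fp)\alpha$ is integral for each parameter $\alpha$. So $r(\fb)\lambda_\varphi(\fb)$ is always integral. Finally $\nu^{(k-1)/2}$ is a unit times $r(\nu\fm)/r(\fm)$.
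\end{proof}

Given $\fp\mid\fn$, let $m_\varphi\geq1$ be the least $m$ such that $W_{\varphi,\fp}$ is fixed by $K_1(\fp^m)$. It is the conductor exponent of $\pi_\fp$ plus the number of deleted parameters. Local matrices are viewed as adelic ones with all other components $1$.

\begin{Lem}\label{local}
Let $\fp\mid\fn$, $N=N\fp$, $m=m_\varphi$, $W=W_{\varphi,\fp}$ and $\gamma=d(\varpi^{-m})w$.
\begin{enumerate}
\item We have $W(\gamma)\neq0$, and $W(d(y)w)=0$ for $v(y)<-m$. For units $u$, $W(d(uy)w)=\omega_{\varphi,\fp}(u)W(d(y)w)$.
\item If $\varphi$ is unitary, then $|W(\gamma)|=\prod(|\alpha|N^{-1/2})\leq1$, over the deleted parameters. For any $\varphi$ with $m=1$, $|W(\gamma)\lambda_\varphi(\fp)|$ is $1$ if $\omega_\varphi$ is ramified at $\fp$ and $N^{-1/2}$ otherwise.
\item Let $\varphi$ be unitary, $N\geq8$ and $v(b)=-1$. Let $s_\varphi$ be $m$ plus the number of parameters at $\fp$. Then $J_\varphi(y)=W(d(y)w\tau(b))$ vanishes for $v(y)<-s_\varphi$. If $\cO_\fp^\times$ has volume $1$, then
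\[|J_\varphi|^2\leq2N,\qquad\int|J_\varphi|^2d^\times y\leq2,\qquad\int_{v(y)=-s_\varphi}|J_\varphi|^2d^\times y\geq\tfrac12.\]
\end{enumerate}
\end{Lem}
\begin{proof}
For a newvector, the local functional equation gives (1) and $|W(\gamma)|=|\varepsilon(\frac12,\pi_\fp)|$. This is $1$ for unitary $\pi_\fp$, and $|\lambda_\varphi(\fp)|^{-1}$ for a principal series of conductor $\fp$. Deleting $\alpha$ raises $m$ by one and multiplies the leading value by $-\alpha N^{-1/2}\omega_{\varphi,\fp}(\varpi)^{-1}$. If $m=1$, then $\pi_\fp$ is unramified, special, or a principal series of conductor $\fp$. Parts (1) and (2) follow.

For (3), the norm of the Kirillov model is invariant, so $\int|J_\varphi|^2=\sum_j|\lambda_\varphi(\fp^j)|^2N^{-j}\leq2$. The pointwise bound follows since $|J_\varphi|$ is invariant under $1+\fp$. The translate of $W$ by $\tau(b)$ is $W+\sum c_\mu W_\mu$. Here $\mu$ runs over the characters of $(\cO/\fp)^\times$, the vector $W_\mu$ has Kirillov function $\mu\cdot1_{\cO_\fp^\times}$, and $|c_\mu|^2=N/(N-1)^2$ for $\mu\neq1$.

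Up to a twist, $W_\mu$ is the vector of $\pi_\fp\otimes\mu^{-1}$ with all parameters deleted. Its exponent is $s_\varphi$, because $s_\varphi-2$ is the Swan conductor of $\pi_\fp$, which tame twists preserve. This gives the support. For all but at most two $\mu$ there is nothing to delete, and then $|W_\mu(d(y)w)|=1$ on $v(y)=-s_\varphi$. Distinct $\mu$ give orthogonal functions there, so the last integral is at least $(N-4)N/(N-1)^2\geq\frac12$.
\end{proof}

A non-cuspidal eigenform $\varphi$ has parallel weight $k$ and comes from an Eisenstein series $E_k(\eta,\psi)$, whose coefficients are $\sum_{\fr\mid\fm}\eta(\fm\fr^{-1})\psi(\fr)N\fr^{k-1}$ (see \cite{Sh,DK}). For these forms we rescale the parameters to $\eta(\fp)$ and $\psi(\fp)N\fp^{k-1}$. If $k\geq2$, then $C_\varphi=C^\eta$. Here $C^\eta$ is a nonzero multiple of $\prod\Phi^\eta_\fp$, and $\Phi^\eta_\fp$ is the vector corresponding to $W_{\varphi,\fp}$ in the induced model with
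\[\Phi^\eta_\fp(d(y)\gamma)=\eta_\fp(y)|y|^{k/2}\Phi^\eta_\fp(\gamma).\]
If $k=1$, then $C_\varphi=C^\eta+C^\psi$, where $C^\psi$ is defined by exchanging the two characters. For the newform $E_k(1,\chi)$, the term $C^\eta$ with $\eta=1$ has the value $A_k(\chi,\cO)$ at $\gamma=1$ \cite[Proposition 2.1]{DDP}.

\begin{Lem}\label{eis}
Keep the notation of Lemma \ref{local}, and let $\fn'$ be the prime-to-$\fp$ part of $\fn$.
\begin{enumerate}
\item $\Phi^\eta_\fp(1)\neq0$ if and only if $c(\fp,\varphi)=\eta(\fp)\notin\{0,\psi(\fp)N^{k-1}\}$. If $C^\eta(1)\neq0$, then $C^\eta(1)=A_k(\psi\eta^{-1},\fn)$.
\item If $c(\fp,\varphi)=\psi(\fp)N^{k-1}\neq0$, then $\Phi^\eta_\fp$ vanishes on $PK_0(\fp)$. If $c(\fp,\varphi)=\eta(\fp)\neq0$ and $\psi$ is ramified at $\fp$, then $\Phi^\eta_\fp$ is supported on $PK_0(\fp^m)$.
\item $C^\eta(\gamma)\neq0$ if and only if $\psi$ is unramified at $\fp$ and $\Phi^\eta_\fq(1)\neq0$ for all $\fq\neq\fp$. In that case
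\[C^\eta(\gamma)/W(\gamma)=A_k(\psi\eta^{-1},\fn')\prod_\beta\big(1-\psi(\fp)N^k/\beta\big),\]
where $\beta$ runs over the rescaled parameters deleted at $\fp$.
\end{enumerate}
\end{Lem}
\begin{proof}
Invariance under $d(\cO_\fp^\times)$ shows that $\Phi^\eta_\fp(1)=0$ if $\eta$ is ramified at $\fp$, and that $\Phi^\eta_\fp(w)=0$ if $\psi$ is. If $\eta$ is unramified, the newvector is nonzero at $1$ and supported on $PK_0(\fp^c)$, where $\fp^c$ is the conductor of $\psi_\fp$. Deleting $\beta$ multiplies its value at $1$ by $1-\beta/\eta(\fp)$. The vector with the single parameter $\psi(\fp)N^{k-1}$ is supported on $Pw\tau(\cO_\fp)$, the complement of $PK_0(\fp)$. This proves (1), (2) and the necessity in (3).

Assume the conditions in (3). Before any deletion at $\fp$, translation by $\gamma$ followed by the twist by $\eta^{-1}$ gives a multiple of $E_k(1,\psi\eta^{-1})$, with the second parameter removed at the primes of $\fn'$. So the ratio is $A_k(\psi\eta^{-1},\fn')$. Deleting $\beta$ multiplies the leading value by $-\beta N^{-k/2}\omega_{\varphi,\fp}(\varpi)^{-1}$, and the constant term by this number plus $\eta_\fp(\varpi)^{-1}N^{k/2}$. The formula follows.
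\end{proof}

Let $E_k(\chi;\fn)$ be the eigenform of level $\fn$ that comes from $E_k(1,\chi)$ and has $c(\fp)=1$ for all $\fp\mid\fn$. By Lemma \ref{eis}, an eigenform with $C_\varphi(1)\neq0$ is a twist of some $E_k(\chi;\fn)$ by a narrow class character. For $\varphi=E_k(\chi;\fn)$ we have
\begin{equation}\label{const}
|y|^{-k/2}C_\varphi(d(y))=\begin{cases}L+\chi(y)\overline L&\text{if }k=1\text{ and }\fn=\cO,\\A_k(\chi,\fn)&\text{otherwise,}\end{cases}
\end{equation}
where $L=A_1(\chi,\cO)\neq0$. If $A_k(\chi,\fn)\neq0$ and $\fp\mid\fn$, then
\begin{equation}\label{rho}
C_\varphi(\gamma)/W(\gamma)=\delta_1(1-N)A_k(\chi,\fn')+\delta_2(1-N\overline\chi(\fp))\overline L.
\end{equation}
Here $\delta_1=1$ if $\chi$ is unramified at $\fp$, and $\delta_2=1$ if $k=1$ and $\fn'=\cO$; otherwise they are $0$. If $\delta_1=1$, then $m=1$ and $W(\gamma)=-N^{k/2-1}$. If $\delta_2=1$, then $\chi(\fp)\neq1$, so the two terms have different absolute values. Hence $C_\varphi(d(y)\gamma)\neq0$ for all $y$, unless $\delta_1=\delta_2=0$.

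\section{Product of Two Eigenforms}
Let $f,h,g$ be a solution of \eqref{iden}, of level $\fn$ and weights $k,l,k+l$. Then $tC_g=C_fC_h$, and the coefficient of $q^1$ gives
\begin{multline}\label{prod}
tW_g(\gamma)=C_f(\gamma)W_h(\gamma)+C_h(\gamma)W_f(\gamma)\\+\sum_{0\ll x\ll1}x^{k/2}(1-x)^{l/2}W_f(d(x)\gamma)W_h(d(1-x)\gamma).
\end{multline}
As $X(\cO)$ is empty, $t=C_f(1)+C_h(1)$. So we may assume $C_f(1)\neq0$. Twisting a factor and $g$ by the same narrow class character preserves \eqref{iden}. Each field has finitely many such characters, and the base fields in \eqref{family} have only the trivial one. So we assume from now on that
\[f=E_k(\chi;\fn).\]
The next lemma is contained in \cite[Theorem 1]{CGQZ}.

\begin{Lem}\label{levelone}
If $\fn=\cO$, the product of two Eisenstein eigenforms is not an eigenform when one of them has weight one.
\end{Lem}
\begin{proof}
Regard the normalized constant terms as functions on the narrow class group. That of $g$ is a multiple, possibly zero, of one character. If just one factor has weight one, that of the product involves two characters by \eqref{const}. Otherwise it is a twist of $(L_1+\chi_1\overline L_1)(L_2+\chi_2\overline L_2)$ with $\chi_i\neq1$. This involves $\chi_1$ and $\chi_2$ if they differ, and $1$ and $\chi_1^2$ if they are equal and not quadratic. In the remaining case it is $2L_1^2(1+\chi_1)$.
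\end{proof}

For $\fp\mid\fn$, put $m=\max(m_f,m_h)$ and $\gamma=d(\varpi^{-m})w$. For $\varphi=f,g,h$ write
\[\varphi(z,\gamma)=\varphi^*_0+\sum_{0\ll\nu\in\cO}\varphi^*_\nu q^\nu,\qquad\rho_\varphi=\varphi_0^*/\varphi_1^*\quad\text{if }\varphi_1^*\neq0.\]
By Lemma \ref{local}, the sum is supported on $\fp^{m-m_\varphi}$, and $\varphi^*_1\neq0$ exactly when $m_\varphi=m$. For $\nu$ prime to $\fp$ we have $\varphi^*_\nu=\omega_{\varphi,\fp}(\nu)\varphi_\nu\varphi^*_1$. Also
\begin{equation}\label{star1}
tg_0^*=f_0^*h_0^*,\qquad tg^*_1=f^*_0h^*_1+h^*_0f^*_1.
\end{equation}

\begin{Lem}\label{cusp}
The largest of $m_f,m_g,m_h$ occurs at least twice. If $\fp$ is odd and $x_\varphi=\omega_{\varphi,\fp}(2)\varphi_2$, then
\begin{equation}\label{star2}
(x_g-x_h)f^*_0h^*_1+(x_g-x_f)h^*_0f^*_1=f^*_1h^*_1,
\end{equation}
and $f_0^*$ and $h_0^*$ are not both zero.
\end{Lem}
\begin{proof}
Clearly $m_g\leq\max(m_f,m_h)$. By \eqref{const}, $f$ is nonzero on every component, so $m_h\leq\max(m_f,m_g)$. Let $u\in K_1(\fp^{\max(m_g,m_h)})$ and suppose that $\varphi(z,\gamma)=f(z,\gamma u)-f(z,\gamma)$ is nonzero. Since $\varphi h=0$, the form $\varphi$ vanishes whenever $\det\gamma$ lies in the trivial narrow class. So $\sum_\xi\varphi\otimes\xi=0$, summed over narrow class characters. Some $\xi\neq1$ must then satisfy $\xi(\fq)c(\fq,f)=c(\fq,f)$ for almost all $\fq$. This forces $k=1$ and $\chi=\xi$, so $m_f=1$. In all cases $m_f\leq\max(m_g,m_h)$.

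Equation \eqref{star2} follows from \eqref{star1} and the coefficient of $q^2$. If $f^*_0=h^*_0=0$, then $g_1^*=0$, so $m_f=m_h$ and $f_1^*h_1^*\neq0$. This contradicts \eqref{star2}.
\end{proof}

Theorem \ref{main} is the union of the following three statements.

\begin{Thm}\label{thmA}
Only finitely many solutions have $C_h(1)\neq0$.
\end{Thm}

\begin{Thm}\label{thmB}
Only finitely many solutions have $C_h(1)=0$ and either $k\geq2$ or $\fn=\cO$.
\end{Thm}

\begin{Thm}\label{thmC}
All but finitely many solutions with $C_h(1)=0$, $k=1$ and $\fn\neq\cO$ are of the form \eqref{family}.
\end{Thm}

\section{Proof of Theorem \ref{thmA}}
After a twist, $f=E_k(\chi_f;\fn)$ and $h=E_l(\chi_h;\fn)$. By Lemma \ref{levelone}, both are in the second case of \eqref{const}. Hence $g=E_{k+l}(\chi_g;\fn)$ with $\chi_g=\chi_f\chi_h$. The constant terms $A,B,C$ of $f,h,g$ satisfy $t=A+B$ and $tC=AB$. By \eqref{prod},
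\begin{equation}\label{EE}
\begin{gathered}
tc(\fm,g)=Ac(\fm,h)+Bc(\fm,f)+S(\fm),\\
S(\fm)=\sum_{x\in X(\fm)}c(x\fm,f)c((1-x)\fm,h).
\end{gathered}
\end{equation}
For a prime $\fq\nmid\fn$, put $\beta_f=\chi_f(\fq)N\fq^{k-1}$ and define $\beta_h,\beta_g$ likewise. Note that $|\beta_g|$ exceeds $|\beta_f|$ and $|\beta_h|$. With $S_j=S(\fq^j)$, \eqref{EE} gives
\[A(\beta_g-\beta_h)+B(\beta_g-\beta_f)=S_1,\qquad A(\beta_g^2-\beta_h^2)+B(\beta_g^2-\beta_f^2)=S_2-S_1.\]
Elimination yields three algebraic integers:
\begin{align*}
U&=A(\beta_g-\beta_h)(\beta_h-\beta_f)=S_2-(1+\beta_g+\beta_f)S_1,\\
V&=B(\beta_g-\beta_f)(\beta_f-\beta_h)=S_2-(1+\beta_g+\beta_h)S_1,\\
Z&=t(\beta_g-\beta_f)(\beta_g-\beta_h)=S_2-(1+\beta_f+\beta_h)S_1.
\end{align*}
As $Z\neq0$, the set $X(\fq^2)$ is nonempty. So every prime not dividing $\fn$ has norm at least $2^{n/2}$. In particular $|c(\fb,f)|\leq16N\fb^{k-1}$ for $N\fb\leq Q^2$, and similarly for $h$. Moreover $UV=-CZ(\beta_f-\beta_h)^2$, so
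\begin{equation}\label{ABC}
\|A\|\leq\|U\|,\quad\|B\|\leq\|V\|,\quad\|C\|\leq\|U\|\,\|V\|\qquad\text{if }\beta_f\neq\beta_h.
\end{equation}
If all primes above $2$ divided $\fn$, then \eqref{EE} at $(2)$ would read $t=A+B+1$. So we can fix $\fq\mid2$ with $\fq\nmid\fn$. By Lemma \ref{count}, $\#X(\fq^2)\leq e^{o(n)}$.

\subsection{The case when $\beta_f\neq\beta_h$}
All conjugates of $U$ and $V$ are at most $e^{o(n)}Q^{2(k+l)-3}$ in absolute value. So $\|C\|\leq e^{o(n)}4^n16^{n(k+l-2)}$. Lemma \ref{Lval}(1) leaves finitely many $F$, $k+l$ and $\operatorname{rad}\fn$. Then \eqref{ABC} and Lemma \ref{Lval}(2) leave finitely many $\chi_f$ and $\chi_h$.

\subsection{The case when $\beta_f=\beta_h$}
Here $k=l$ and $S_1=t(\beta_g-\beta_f)\neq0$. So $\fq=(2)$, $S_1=1$ and $1/t=\beta_g-\beta_f=g_2-f_2$. Also $U=0$, that is, $S_2=1+\beta_g+\beta_f$. For $x\in X((4))$ other than $\frac12$, the integer $N(16x(1-x))$ is less than $Q^2$. Therefore
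\[Q^{2k-1}-Q^{k-1}-1\leq(1+Q^{k-1})^2+e^{o(n)}(Q^2-1)^{k-1}.\]
On dividing by $Q^{2k-2}$, we see first that $n$ is bounded and then that $k$ is bounded. Now $\|1/t\|$ is bounded and $C=AB/t$. So, by Lemma \ref{Lval}, it suffices to bound $\|A\|$ and $\|B\|$.

\begin{Lem}\label{degen}
If $\fp\mid\fn$, then one of the following holds:
\begin{enumerate}
\item $\chi_f\neq\chi_h$, and $\|A\|$ and $\|B\|$ are bounded;
\item $k=1$, $\fn$ is a power of $\fp$, $\chi_g$ is unramified, and $m_f=m_h=1$.
\end{enumerate}
\end{Lem}
\begin{proof}
The prime $\fp$ is odd. Put $N=N\fp$, and suppose first that $k\geq2$ or $\fn'\neq\cO$. By \eqref{rho} and Lemma \ref{cusp}, $\chi_f$ and $\chi_h$ are not both ramified at $\fp$. If both are unramified, $tg_0^*=f_0^*h_0^*$ becomes
\[N(1-\chi_f(\fp)N^{k-1})(1-\chi_h(\fp)N^{k-1})=(N-1)(1-\chi_g(\fp)N^{2k-1}),\]
which fails modulo $N$. So, say, only $\chi_f$ is ramified. Then $f_0^*=0$ and $f_1^*\neq0$, and \eqref{star2} shows that $\rho_h=(1-N)A_k(\chi_h,\fn')$ is $t$ times a root of unity. The conjugates of $t$ have absolute value at most $1$. Hence $N$ is bounded by Lemma \ref{Lval}(2), and so are the conjugates of $B$ and of $A=t-B$.

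Now let $k=1$ and $\fn'=\cO$. Then $f_0^*h_0^*\neq0$, so $g_0^*\neq0$ and $\chi_g$ is unramified. Hence $m_g=1$ and $m_f=m_h$. Since $\omega_{f,\fp}(2)=\chi_f((2))^{-1}$, and likewise for $h$, we have $x_f=x_h$. So \eqref{star2} reads $t(x_g-x_f)g_1^*=f_1^*h_1^*\neq0$, and $m=m_g=1$.
\end{proof}

If $\fn=\cO$, or if (2) holds with $N\fp$ bounded, then $C=AB/t$ and Lemma \ref{Lval}(2) give $D^{2k-1/2}\leq D^{2k-1+o(1)}$. So $D$ is bounded and we are done.

Suppose finally that (2) holds with $N\fp$ large. By \eqref{ABC}, it is enough to find a prime of bounded norm at which $\beta_f\neq\beta_h$. We have $\chi_f((2))^2=\chi_g((2))=1$, so $M=1/t=Q\pm1$. At any prime not dividing $\fn$ where $\beta_f=\beta_h$,
\begin{equation}\label{Mcong}
\beta_g-\beta_f=MS_1.
\end{equation}
This is impossible at a prime dividing $M$, since $\beta_f$ is a root of unity. If $M=1$, then $F=\Q$ and $g_j=\sigma_1(j)$ for $j\leq7$. If also $f_j=h_j$ for $j\leq7$, then \eqref{EE} gives $\sigma_1(j)=f_j+\sum_{0<i<j}f_if_{j-i}$. This forces $(f_1,\dots,f_7)=(1,2,0,3,0,0,8)$, whereas $|f_7|\leq2$. Theorem \ref{thmA} follows.

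\section{Eigenform Product Identities in Weight One}
\begin{Thm}\label{squares}
The square of an eigenform $E$ of parallel weight one is an eigenform of the same level if and only if $E$ is a multiple of $E_K$, with $K$ as in \eqref{four}. For these fields $E_K^2=(2/w_K)G_K$, and \eqref{family} is an identity of eigenforms.
\end{Thm}
\begin{proof}
Apply Section 5 with $f=h=E_1(\chi;\fn)$. By Lemmas \ref{levelone} and \ref{degen}, $\fn$ is a power of an odd prime $\fp$, the conductor of $\chi$ divides $\fp$, and $\chi^2$ is unramified. Also $2A=t=1/M$ with $M=2^n\pm1$, so
\begin{equation}\label{Csq}
2^{-n}L(-1,\chi^2)(1-\chi^2(\fp)N\fp)=C=\frac1{4M}.
\end{equation}
By \eqref{Mcong}, $\chi(\fq)N\fq\equiv1\pmod M$ for all primes $\fq\neq\fp$. So $M$ is a power of the prime $p$ below $\fp$, and $N(\nu)^2\equiv1\pmod M$ for all $\nu\gg0$ prime to $p$. Rational $\nu$ give $\phi(M)\mid2n$. Hence $2^n-1\leq3n$, and $n\leq3$.

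If $n=1$, then \eqref{Csq} reads $(p-1)M=6$, so $p=3$ or $7$. Otherwise \eqref{lower} gives $4M(N\fp-1)D^{3/2}\leq60^n$. Thus $D\leq28$ if $n=2$. If $n=3$, then $D\leq208$, so $D\in\{49,81,148,169\}$. All these fields have class number one, so $\chi^2=1$. The sign of $\zeta_F(-1)$ is $(-1)^n$, so \eqref{Csq} excludes $n=2$.

If $n=3$, then $M=7$ or $9$. The norm does not map onto $(\Z/M\Z)^\times$, so $p$ ramifies in $F$. Hence $F$ is the real subfield of $\Q(\zeta_M)$. In all four cases $F$ has narrow class number one, and $\chi$ is the unique quadratic character of conductor $\fp$. So $f=E_K$.

Conversely, take $K$ in \eqref{four}. The algebra $K\oplus Kj$, with $j^2=-1$ and $jx=\overline xj$, is totally definite and split at the finite primes other than $\fp_K$. It ramifies at $\fp_K$ because $n$ is odd. We have $\zeta_F(-1)=-\frac1{12},-\frac1{21},-\frac19$ for $D=1,49,81$. So Eichler's mass $2^{1-n}|\zeta_F(-1)|(N\fp_K-1)$ equals $1/w_K$ in each case. A maximal order containing $\cO_K$ and $j$ has at least $w_K$ units modulo $\cO^\times$, so its class number is one.

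By the Jacquet--Langlands correspondence, there is no cusp form of weight two, level $\fp_K$ and trivial character. A form of this type is then a combination of $E_2(1,1)$ and $E_2(1,1)|\fp_K$, so it is determined by its constant term and first coefficient. These agree for $E_K^2$ and $(2/w_K)G_K$.

The operator $|\fq$ respects these products, which gives \eqref{family}. At an inert $\fq$ the rescaled parameters of $E_K$ are $\pm1$, and those of $G_K$ are $1$ and $N\fq$. So each form in \eqref{family} arises by deleting one parameter.
\end{proof}

\section{Proof of Theorem \ref{thmB}}
In this section and the next, $C_h(1)=0$. Then $C_h(d(y))=0$ for all $y$. Indeed, if $\fn=\cO$, then $h$ is cuspidal by \eqref{const} and Lemma \ref{levelone}. If $\fn\neq\cO$, at most one of $C^\eta(1)$ and $C^\psi(1)$ can be nonzero, by Lemma \ref{eis}(1).

Put $a=1/t=1/C_f(1)$ and $\Lambda(\fm)=\lambda_g(\fm)N\fm^{k/2}$. Then \eqref{prod} becomes
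\begin{equation}\label{EC}
\begin{gathered}
\Lambda(\fm)=\kappa(\fm)\lambda_h(\fm)+aR(\fm),\\
R(\fm)=\sum_{x\in X(\fm)}c(x\fm,f)(1-x)^{(l-1)/2}\lambda_h((1-x)\fm).
\end{gathered}
\end{equation}
Here $\kappa=1$, except that $\kappa(\fm)=a(L+\chi(\fm)\overline L)$ if $k=1$ and $\fn=\cO$. Taking $\fm=(2)$ gives $a=g_2-h_2$, so $a$ is an algebraic integer.

Let $\fq\nmid\fn$ be a prime such that \eqref{EC} holds with $\kappa=1$ at $\fq$ and $\fq^2$. Then \eqref{hecke} gives
\begin{equation}\label{det}
\omega_h(\fq)\big(\chi(\fq)N\fq^k-1\big)=a\big(2\lambda_h(\fq)R(\fq)+aR(\fq)^2-R(\fq^2)\big).
\end{equation}
In particular $X(\fq^2)$ is nonempty. By Lemma \ref{integral}, $a$ divides $\chi(\fq)N\fq^k-1$ away from $N\fq$.

\begin{Prop}\label{fixed}
Fix $F$, $k$ and $c>0$. Consider the solutions with $|a|\leq c$ for which some prime $\fq=(\nu)$, with $\nu\gg0$ and $N\fq\leq c$, does not divide $\fn$. For these, $l$ is bounded, and $m_h-m_f$ is bounded above at every $\fp\mid\fn$. In particular, each $f$ occurs in only finitely many solutions.
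\end{Prop}
\begin{proof}
Let $\max l_i\to\infty$. Then $(1-x)^{(l-1)/2}\to0$ on the finite set $X(\fq^2)$. If $h$ is cuspidal, the right side of \eqref{det} tends to $0$, which is absurd. If $h$ is Eisenstein, \eqref{EC} gives $|\Lambda(\fq)|\sim N\fq^{(l-1)/2}$. But $|\Lambda(\fq)|$ is bounded if $g$ is cuspidal, and is asymptotic to $N\fq^{k+(l-1)/2}$ otherwise. So $l$ is bounded.

Suppose that $N\fp^{m_h-m_f}>N\fq^2$. Then no nonconstant term of $f(z,\gamma)$ contributes to $g^*_{\nu^j}$ for $j=0,1,2$. So $g^*_{\nu^j}=af_0^*h^*_{\nu^j}$, and $g_1^*\neq0$ by Lemma \ref{cusp}. It follows that $\chi_\fp(\nu)^j\Lambda(\fq^j)=\lambda_h(\fq^j)$ for $j=1,2$, contradicting \eqref{hecke}.
\end{proof}

If $k\geq2$, then $\|A_k(\chi,\fn)\|=\|a\|^{-1}\leq1$. Lemma \ref{Lval}(1) and Proposition \ref{fixed} finish this case. \emph{From now on $k=1$.} The following lemma, valid at every level, bounds the denominator of an $L$-value in the manner of Deligne and Ribet \cite{DR}.

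\begin{Lem}\label{small}
We have $\|a\|\leq(12n^2)^{2\sqrt n+2}$. So, after a Galois conjugation of the identity, $|a|\leq e^{o(n)}$.
\end{Lem}
\begin{proof}
By \eqref{det} and Dirichlet's theorem for ray classes,
\begin{equation}\label{acong}
\chi(\nu\cO)N(\nu)\equiv1\pmod a\qquad\text{for }0\ll\nu\in\cO\text{ prime to }\fn N(a).
\end{equation}
Write the Dirichlet character $b\mapsto\chi(b\cO)$ as $\prod\xi_p$, with $\xi_p$ a character of $\Z_p^\times$. Let $v$ be a valuation of $\overline\Q$ with $v(p)=1$ and $v(a)>0$. By the Chinese remainder theorem, $v(a)\leq v(\xi_p(b)b^n-1)$ for all $b$ prime to $p$, and $\xi_{p'}$ has $p$-power order for every $p'\neq p$. If $p-1\nmid n$, then $\xi_p\neq1$, so this happens for at most two $p$. Hence at most $2\sqrt n+2$ primes divide $N(a)$.

Taking $b=1+2p$ gives $v(a)\leq v(2pn)$. Now take for $b$ a primitive root, and put $o=(p-1)/\gcd(n,p-1)$. The prime-to-$p$ part of $\xi_p(b)$ is a primitive $o$-th root of unity congruent to $b^{-n}$. This determines which of the $\phi(o)$ primes of $\Q(\zeta_o)$ above $p$ lies below $v$. As $p\leq no+1$, the $p$-part of $\|a\|$ is at most $(2pn)^{1/\phi(o)}\leq12n^2$.
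\end{proof}

For the rest of this section $\fn=\cO$, so $h$ and $g$ are cuspidal. By Proposition \ref{fixed}, it suffices to bound $n$ and $D$. Note that $a$ is real and
\begin{equation}\label{kappa}
\kappa(\fa)\kappa(\fb)-\kappa(\fa\fb)=-a^2|L|^2(1-\chi(\fa))(1-\chi(\fb)).
\end{equation}
Suppose that $(2)=\fa\fb$ with coprime proper divisors $\fa,\fb$. Since $R(\fa)=R(\fb)=0$, we get $a=g_2-h_2=-a^2|L|^2|1-\chi(\fa)|^2h_2$. So $|L|^{-2}$ is an algebraic integer. Thus
\begin{equation}\label{Lsmall}
\|L\|\leq1\quad\text{unless $(2)$ is a prime power.}
\end{equation}
If $(2)=\fq^e$ and $\alpha,\beta$ are the parameters of $g$ at $\fq$, then $\lambda_g(\fq^{2i})=(\alpha^i+\beta^i)\lambda_g(\fq^i)-(\alpha\beta)^i$. Hence
\begin{equation}\label{double}
1\leq|\lambda_g((4^j))|+2Q^{j\vartheta}|\lambda_g((2^j))|\qquad(j\geq1).
\end{equation}

\subsection{The degree is bounded}
Let $n\to\infty$. If $X(\fq^2)$ is empty, \eqref{det} shows that $\chi(\fq^j)\neq1$ and $\lambda_h(\fq^j)\neq0$ for some $j\in\{1,2\}$. Two primes of norm less than $Q^{1/4}$ would give coprime ideals $\fa,\fb$ of this kind with $X(\fa\fb)$ empty. By multiplicativity this contradicts \eqref{kappa}. So there is at most one such prime, and ideals of norm at most $Q^2$ have $O(n)$ divisors.

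If $(2)$ is a prime power, take $|a|\leq e^{o(n)}$. Then \eqref{EC}, \eqref{ram} and Lemma \ref{count} give $|\lambda_g((2^j))|\leq e^{o(n)}Q^{j(\vartheta-1/2)}$ for $j=1,2$. This contradicts \eqref{double}.

Otherwise $\|aL\|\leq e^{o(n)}$ by \eqref{Lsmall}, so after conjugation $|\kappa|\leq e^{o(n)}$. Let $\fq\mid2$ have least norm, and let $j\geq2$ be maximal with $N\fq^j\leq Q$. For $i\leq j$ the set $X(\fq^i)$ is empty, so $|\lambda_g(\fq^i)|\leq e^{o(n)}N\fq^{i(\vartheta-1/2)}$. Since $N\fq^{j-1}\geq Q^{1/3}$, this contradicts \eqref{hecke} at the index $j-1$.

\subsection{Reduction to a quadratic extension}
Suppose that a sequence of solutions has fixed $n$ and $D\to\infty$. Statements below apply to all late enough terms of a subsequence. By Lemma \ref{Lval}(2), $\|L\|\to\infty$, so $(2)=\fq^e$. For $\fm$ of bounded norm, the elements of $X(\fm)$ have bounded degree and height, so they lie in a fixed finite set.

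The weight is bounded. Otherwise, take conjugates with $|a|$ bounded. Then $R((2^j))\to0$ for each $j$, so $|\lambda_g((2^j))|\leq(jn+1)Q^{j(\vartheta-1/2)}+o(1)$. This contradicts \eqref{double} for a large fixed $j$.

It follows that all conjugates of $a=g_2-h_2$ are bounded. Let $\fm$ have bounded norm. By \eqref{EC}, all conjugates of
\[(\kappa(\fm)-1)c(\fm,h)=\overline L\cdot a(\chi(\fm)-1)c(\fm,h)\]
are bounded. This is $\overline L$ times an algebraic integer, and $\|L\|\to\infty$, so it is zero. Thus \eqref{EC} holds with $\kappa=1$ for all ideals of bounded norm. For each prime $\fp$ of bounded norm, $X(\fp^2)$ is therefore nonempty. Also $\chi(\fp)^2=1$, because $\lambda_h(\fp)$ and $\lambda_h(\fp^2)$ cannot both vanish. By Lemma \ref{count}, $e\leq2$ and odd primes have norm at least $5^{n/4}$.

Embed the fields in $\mathbb R$. By a diagonal argument, we may assume that each algebraic number lies in almost all of them or in only finitely many. The numbers of the first kind form a fixed subfield $F_0$, whose degree $n_0$ is a proper divisor of $n$. For $\fm$ of bounded norm, $X(\fm)\subset F_0$.

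A half-open unit cube contains at most one integer of $F_0$, so $\#X((2^j))\leq2^{jn_0}$. If $n_0\leq n/3$, then \eqref{EC} gives, for each fixed $j$,
\[\lambda_g(\fq^j)=O_{n,\epsilon}\big(N\fq^{j(1/3+\vartheta+\epsilon-1/2)}\big).\]
The exponent is negative, which contradicts \eqref{hecke} for large $j$. Hence $n=2n_0$.

\subsection{The case of a quadratic extension}
Let $\chi_0$ be the restriction of $\chi$ to ideals of $F_0$. It is a character of the ordinary class group. If it were trivial, the automorphism of $F/F_0$ would take $\chi$ to $\overline\chi$. Then $L$ would be real and $2L=1/a$, against $\|L\|\to\infty$. So $F_0$ has class number greater than one, and $n_0\geq2$.

Fix a prime $\fr\nmid30$ of $F_0$ with $\chi_0(\fr)\neq1$, and let $N_0$ be its norm. It does not ramify in $F$, since $\chi(\fp)^2=1$ for $\fp\mid\fr$. It does not split, since $X(\fp^2)\subset F_0$ would then consist of integers and be empty. So $\fr$ is inert, $\chi_0(\fr)=-1$, and $a$ divides $N_0^2+1$ away from $N_0$.

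Let $p$ be an odd prime dividing $N(a)$. By \eqref{acong}, $N(\nu)\equiv1\pmod p$ for all $\nu\gg0$ prime to $p$. So $p-1$ divides every ramification index above $p$, and $5^{1/4}\leq p^{1/(p-1)}$. By Lemma \ref{count}(2), either $p=3$, or $p=5$ and $\sqrt5\in F_0$. In both cases $N_0^2\equiv1\pmod p$, a contradiction. As $N_0^2+1\equiv2\pmod4$, we conclude that $a$ divides $2$.

Put $r=\frac12\sum(l_i-1)$, which is an integer because $n$ is even. If $e=2$, then \eqref{det} at $\fq$ shows that $a$ is a root of unity times $2^r(2^{n_0}\pm1)$. This does not divide $2$. So $e=1$, and \eqref{det} reads
\begin{equation}\label{last}
4^{n_0}-1=4^{-r}a^2-a\sum_\mu f_\mu\,(1-\mu/4)^{(l-1)/2}\lambda_h((4-\mu)),
\end{equation}
over the integers $\mu\neq2$ of $F_0$ with $0\ll\mu\ll4$. If $r=0$, this shows that $a$ is a unit. So after conjugation $|a|\leq2$, and $|a|\leq1$ if $r=0$.

By Kronecker's theorem, and since $2$ is unramified, the $\mu$ fall into pairs $2\pm(\zeta+\zeta^{-1})$, where $\zeta\neq1$ is a root of unity of odd order. One member of a pair is a unit. The other is odd of norm at most $3^n<5^{3n/4}$, so it has at most two prime factors with multiplicity. As $3^{2\vartheta}<1.272$, a pair contributes at most $4(1+1.272^{n_0})$ to the sum.

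Let $s$ be the number of pairs. The numbers $\zeta+\zeta^{-1}$ are distinct and nonzero modulo $2$, so $s<2^{n_0}$. For $n_0=4$ the order of $\zeta$ is $3$, $5$ or $15$, and for $n_0=5$ it is $3$ or $11$; in both cases $s\leq7$. Now \eqref{last} gives
\[4^{n_0}\leq2+8s(1+1.272^{n_0}),\]
which is false for every $n_0\geq4$. If $n_0=2$ or $3$, the only pair is $\{1,3\}$, because the real subfields of $\Q(\zeta_5)$, $\Q(\zeta_7)$ and $\Q(\zeta_9)$ have class number one. Then
\[4^{n_0}\leq2+4|a|\big((3/4)^r\,1.272^{n_0}+4^{-r}\big)\leq6+6\cdot1.272^{n_0},\]
which is false too. This proves Theorem \ref{thmB}.

\section{Proof of Theorem \ref{thmC}}
Now $k=1$, $\fn\neq\cO$ and $\kappa=1$. By \eqref{det}, every prime not dividing $\fn$ has norm at least $2^{n/2}$.

\begin{Lem}\label{odd}
Let $\fp\mid\fn$ be odd, and $N=N\fp$.
\begin{enumerate}
\item If $\chi$ is unramified at $\fp$, then $m_f=m_g=m_h=1$. At most one such prime has $h_0^*\neq0$. At the others, $a\rho_f=\omega_{h,\fp}(2)^{-1}$ and $|\lambda_g(\fp)|=N^{1/2}|\lambda_h(\fp)|\neq0$.
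\item If $\fn$ is not a power of $\fp$, then $h_0^*\neq0$, unless $F=\Q$ and $\fp=(3)$.
\end{enumerate}
\end{Lem}
\begin{proof}
In (1) we have $m_f=1$, $f_0^*h_1^*\neq0$ and $x_g-x_h=\omega_{h,\fp}(2)a\neq0$. So \eqref{star2} forces $f_1^*\neq0$, that is, $m=1$. If $h_0^*\neq0$, then $g_0^*\neq0$. Since $g$ has weight at least two and $C_g(1)=0$, the prime $\fp$ is then the only one at which the local factor of $C_g$ vanishes at $1$. If $h_0^*=0$, then \eqref{star2} gives the value of $a\rho_f$. Hence $|g_1^*|=|f_1^*h_1^*|=N^{-1/2}|h_1^*|$, and Lemma \ref{local}(2) applies.

In (2), suppose $h_0^*=0$. Then $f_0^*\neq0$ by Lemma \ref{cusp}, so $\chi$ is unramified at $\fp$. By (1) and \eqref{rho}, $N-1=|1-\chi(\fp)|$, so $N=3$. If $n\geq2$, then $X(\fp)$ is empty and $N^{1/2}\lambda_g(\fp)=\lambda_h(\fp)$. This contradicts (1).
\end{proof}

\subsection{Fields of large degree}
Suppose that $n\to\infty$, and conjugate so that $|a|\leq e^{o(n)}$. We use the following observation several times.

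\begin{Lem}\label{two}
Suppose that all primes above $2$ divide $\fn$. Then $(2)$ is prime, and $\fn$ has at most one odd prime factor $\fp$. If $\fp$ exists, then $h$ comes from some $E_l(\eta,\psi)$, with $h_2=\eta((2))\neq0$, $\Phi^\eta_\fp(1)=0$, $\psi$ unramified at $\fp$, and $h_0^*\neq0$ at $\fp$.
\end{Lem}
\begin{proof}
If $(2)$ is not prime, then $\Lambda$ and $\lambda_h$ agree at its prime factors. They are completely multiplicative there, so $a=g_2-h_2=0$, which is absurd. At an odd $\fp\mid\fn$ we have $h_0^*\neq0$ by Lemma \ref{odd}, say through the term $C^\eta$. Then $\Phi^\eta_\fq(1)\neq0$ for all $\fq\neq\fp$, and hence $\Phi^\eta_\fp(1)=0$. By Lemma \ref{eis}(1), the condition at $\fq=(2)$ gives $h_2=\eta((2))$ and holds for only one of the terms of $C_h$. So $\fp$ is unique.
\end{proof}

An ideal of norm at most $9^n$ has at most six prime factors outside $\fn$, with multiplicity. So for $N\fm\leq9^n$, Lemma \ref{count} gives
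\begin{equation}\label{Rbound}
|aR(\fm)|\leq e^{o(n)}\Big(1+\frac{N\fm}{4^n}\Big)\cdot
\begin{cases}N\fm^\vartheta&(h\text{ unitary}),\\
N\fm^{\frac{l-1}2}(1-N\fm^{-1/n})^{n(l-1)}&(h\text{ Eisenstein}).\end{cases}
\end{equation}

\emph{If $h$ is unitary, every prime of norm at most $3^n$ divides $\fn$.} Indeed, a prime $\fq\nmid\fn$ of norm $N\leq3^n$ would satisfy $N\leq e^{o(n)}N^{2\vartheta}(1+N^2/4^n)$, by \eqref{det}. This is false, since $N\geq2^{n/2}$ and $3^{1+2\vartheta}<4$. Together with Lemma \ref{two}, this shows that $h$ is not cuspidal. So $h$ comes from some $E_l(\eta,\psi)$.

By Lemma \ref{two}, some prime $\fq\mid30$ does not divide $\fn$. Its norm $N$ lies between $2^{n/2}$ and $5^n$. By \eqref{EC} and \eqref{Rbound}, $\Lambda(\fq)=o(N^{(l+1)/2})$, so $g$ is cuspidal. If $l\geq3$, they give $|\Lambda(\fq)|\sim N^{(l-1)/2}$, against \eqref{ram}. So $l\leq2$.

Suppose $l=2$. A prime $\fq\mid2$ not dividing $\fn$ would give $N\fq\leq e^{o(n)}(1+(3/4)^nN\fq)$, by \eqref{det}, \eqref{Rbound} and $|R(\fq)|\leq Q^{-1/2}$. So Lemma \ref{two} applies. The cusp form $g$ has weight three, so $g_2=0$ or $|g_2|\geq Q^{1/2}$. Since $0<|g_2-h_2|\leq e^{o(n)}$, we have $h_2\neq0$.

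If $\fn$ is a power of $(2)$, then $C_h(1)=0$ forces $h_2=\psi((2))Q$. By Lemma \ref{eis}(3) and \eqref{rho}, $f_0^*h_0^*\neq0$ at $(2)$, although $g$ is cuspidal. If $\fn$ has an odd factor $\fp$, then $|h_2|=1$, so $g_2=0$. At $\fp$ we have $h_0^*\neq0$, hence $f_0^*=0$. Also $f_1^*\neq0$, since otherwise $g_1^*=0$ too, against Lemma \ref{cusp}. By \eqref{star2}, $\rho_h=-1/x_f$ is a root of unity. But $|\rho_h|\to\infty$ by Lemma \ref{eis}(3), \eqref{lower} and $D\geq55^n$. So $l=1$.

\subsection{Large degree and two factors of weight one}
Now $h$ is unitary. So the primes of $\fn$ are $(2)$ and one odd prime $\fp$, and these are the only primes of norm at most $3^n$. In this subsection the exponents $m_\varphi$ and the starred coefficients refer to $(2)$.

As $g$ is cuspidal, $f_0^*h_0^*=0$. If $m_f\neq m_h$, then $m_g=m$. If $m_f=m_h$, then $f_1^*h_1^*\neq0$, so $g_1^*$ or $g_2^*$ is nonzero. In both cases $m_g\geq m-1$.

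Suppose $m_f\geq2$. We apply \eqref{prod} at the local matrices $d(y)w\tau(\frac12)$ with $v(y)=-s_g$. They lie in $P\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$. There $C_f$ and the term $C^\psi$ of $C_h$ vanish by Lemma \ref{eis}(2), and the term $C^\eta$ vanishes because $\Phi^\eta_\fp(1)=0$. Since $s_f\leq m+1$ and $s_g\geq m-1$, only $x\in X((4))$ contribute to the sum. If $x$ has exact denominator $2^j$, where $j\geq1$, the factors of its term away from $(2)$ have product $O(Q^{-j})$. Hence
\[|J_g(y)|\leq e^{o(n)}Q^{-1}\sum_{x\in X((4))}|J_f(xy)J_h((1-x)y)|\qquad(v(y)=-s_g).\]
By Lemmas \ref{count}(3) and \ref{local}(3), the right side has $L^2$-norm at most $e^{o(n)}Q^{-1/2}$. The left side has norm at least $2^{-1/2}$. So $m_f=1$, and therefore $m_g=m_h=m$.

Note that if $m=1$, then $0<|g_2|\leq1+|a|$. By \eqref{ram}, $g$ is then special at $(2)$, and $|g_2|=|g_1^*|=1$.

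Suppose that $\chi$ is unramified at $(2)$. Then $f_0^*\neq0$ and $h_0^*=0$, so \eqref{rho} and \eqref{star1} give
\[|g_1^*|=\frac{Q^{m/2}(1-Q^{-1})}{|1-\chi((2))|}\,|h_1^*|.\]
As $|g_1^*|\leq1$, Lemma \ref{local}(2) shows that a parameter of $h$ has been deleted. Since $h_2\neq0$, this means $m=1$ and $|h_1^*|=Q^{-1/2}$. So $|1-\chi((2))|=1-Q^{-1}$, which is not an algebraic integer.

So $\chi$ is ramified at $(2)$, and $f_0^*=0$. Then $h_0^*f_1^*=tg_1^*\neq0$. Hence $m=1$, and $h_0^*$ comes from the term $C^\psi$. Thus $c(\fp,h)=\psi(\fp)$, and the conductor of $\psi$ divides $(2)$. In particular $h_3=\psi((3))=1$. Using $g_4=g_2^2$, $h_4=h_2^2$, $f_2=1$ and $a=g_2-h_2$, the coefficient of $q^4$ in \eqref{iden} gives
\[g_2=\sum_{0\ll\mu\ll4,\ \mu\neq2}f_\mu h_{4-\mu}.\]
Here $\mu$ and $4-\mu$ are odd and coprime, with norms at most $3^n$. So one is a unit and the other generates a power of $\fp$. Each pair $\{\mu,4-\mu\}$ thus contributes $1$ plus a root of unity, and $\{1,3\}$ contributes $2$. So $\operatorname{Re}g_2\geq2$, whereas $|g_2|=1$. The degree is therefore bounded.

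\subsection{Fields of bounded degree}
Since $\|A_1(\chi,\fn)\|\leq1$, Lemma \ref{Lval}(2) leaves finitely many $(F,\chi)$. Fix one, and take an infinite sequence of distinct solutions. We must show that it has a subsequence of the form \eqref{family}.

By Lemma \ref{odd}, $\fn$ has at most one prime factor not dividing $6\ff$. So $a$ takes finitely many values, and Proposition \ref{fixed} applies. It shows that such a factor $\fp$ exists for almost all terms, with $N=N\fp\to\infty$. After passing to a subsequence, $\chi(\fp)$, $l$ and the prime-to-$\fp$ part $\fn'$ of the least common level are fixed. From now on starred coefficients refer to $\fp$, where $m_f=m_g=m_h=1$. There are three cases.

\emph{Case 1: $h_0^*\neq0$ and $\omega_h$ is ramified at $\fp$.} By \eqref{star1}, $\rho_g^{-1}=\rho_f^{-1}+\rho_h^{-1}$. By Lemma \ref{eis}(3), $\rho_h$ and $\rho_g$ are values $A_l(\cdot,\fn')$ and $A_{l+1}(\cdot,\fn')$ at characters whose conductors are $\fp$ times divisors of $\fn'$. So, by Lemma \ref{Lval}(2), all conjugates of $\rho_h/\rho_g$ tend to $0$ uniformly, and $\|\rho_f\|\sim\|\rho_h\|=N^{l-1/2+o(1)}$. But by \eqref{rho}, $\rho_f$ is a fixed polynomial in $N$. This case does not occur.

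\emph{Case 2: $h_0^*=0$.} Then $\fn'=\cO$ by Lemma \ref{odd}, and $g_0^*=0$. By Lemma \ref{eis}, an Eisenstein eigenform of level $\fp$ and weight at least two has a nonzero constant term at $1$ or at $\gamma$. So $h$ is unitary and $g$ is cuspidal. Now $|\lambda_g(\fp)|=N^{1/2}|\lambda_h(\fp)|$ and \eqref{ram} show that $h$ is special at $\fp$, and that $g$ comes from a newform $g^\circ$ of level $\cO$. We may take $g^\circ$ fixed.

The central characters are unramified, so $a\rho_f=1$ and $g_1^*=f_1^*h_1^*$. For $N\fm<N$, formula \eqref{prod} at $d(y)\gamma$ is therefore \eqref{EC} with $\kappa(\fm)$ replaced by
\[1+a(\chi(\fm)-1)(1-N\overline\chi(\fp))\overline L.\]
Comparing the two relations, we find $\lambda_h(\fm)=0$ whenever $N\fm<N$ and $\chi(\fm)\neq1$. By \eqref{EC} the same holds for $g$. Letting $N\to\infty$ gives $g^\circ\otimes\chi=g^\circ$. So $\chi$ is quadratic and $\chi(\fp)=-1$.

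Put $E=E_1(1,\chi)$, so that also $E\otimes\chi=E$. On the components where $\chi\circ\det=1$, the forms $E|\fp$ and $g^\circ|\fp$ vanish and $E$ does not. There $h=tg^\circ/E$. Hence the nonzero form $h+h\otimes\chi$ is fixed by $\GL_2(\cO_\fp)$. This is impossible, as $h$ is special at $\fp$.

\emph{Case 3: $h_0^*\neq0$ and $\omega_h$ is unramified at $\fp$.} Now $f,h,g$ are Eisenstein. They arise by one deletion at $\fp$ from eigenforms $E=E_1(\chi;\fn')$, $h^\circ$, $g^\circ$ of level $\fn'$, which we may take fixed. These are holomorphic over $\Q$ too: there $\fn'\neq\cO$, and by Lemma \ref{eis} the form $E_2$ can occur only with the parameter $p$ deleted at each $p\mid\fn'$.

The deletion does not change the coefficients at ideals of norm less than $N$. Letting $N\to\infty$, we obtain on each component, normalized as in \eqref{const},
\[t(g^\circ-C_{g^\circ})=(E-C_E+t)(h^\circ-C_{h^\circ}).\]
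Nonzero forms of distinct weights, constants included, are linearly independent. So
\[tg^\circ=Eh^\circ,\qquad(t-C_E)h^\circ=C_{h^\circ}E.\]
The first equation and Lemma \ref{levelone} give $\fn'\neq\cO$. Hence $C_E$ is a nonzero constant, and $t=(1-\chi(\fp))C_E$. The second equation on the principal component then gives $l=1$, $h^\circ=E$ there, and $\chi(\fp)=-1$. On all components it gives $h^\circ=E\otimes\eta$ for a narrow class character $\eta$.

Thus $E^2=t\,g^\circ\otimes\eta^{-1}$ is an eigenform. By Theorem \ref{squares}, $E=E_K$ for some $K$ in \eqref{four}, and $\eta=1$. The prime $\fp$ is inert in $K$, and $f=E_K+E_K|\fp$. Since $C_h(1)=0$, we have $h=E_K-E_K|\fp$. This is \eqref{family}. Theorem \ref{thmC}, and with it Theorem \ref{main}, is proved.

\section{A General Conjecture}
With three or more factors, the coefficient of $q^2$ only controls a sum of reciprocals of constant terms, and this sum may vanish. So our proof does not carry over. We nevertheless expect no further infinite families.

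\begin{conj}
Over all totally real fields, all levels, all weights and all $r\geq3$, only finitely many products of $r$ normalized Hecke eigenforms of a common level are eigenforms of that level.
\end{conj}

\end{document}
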